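\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Finite element waves on generic meshes]{On the finite element approximation of waves on generic meshes: loss of propagation, observation and control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation discretized in space by conforming $P_p$ finite elements, for any degree $p$ and in any dimension $d$. On uniform grids, uniform observability can be recovered by filtering, that is, by keeping a suitable fixed proportion of the $h^{-d}$ degrees of freedom. We prove that this is impossible on generic meshes. Take any quasi-uniform family of triangulations and move its interior vertices independently at random, by an arbitrarily small fixed fraction of $h$. Then, with overwhelming probability, the mean velocity of the numerical waves tends to zero, and every space of data on which the boundary observability inequality holds uniformly has dimension $o(h^{-d})$. In particular, the Fourier truncation at any fixed fraction of $1/h$ and the bi-grid algorithm with any fixed ratio fail in every time, and the corresponding controls diverge for generic data. The proof shows that propagation requires many perfectly transmitted waves, and rules them out by comparing the mesh with an opaque one through a polynomial inequality in the coordinates of the vertices.
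\end{abstract}

\maketitle

\section{Introduction, problem formulation and main results}

Let $\Omega\subset\rr^d$, $d\geq1$, be a bounded Lipschitz polytope. We start from the wave equation driven through its boundary:
\begin{equation}\label{controlled}
\left\{\begin{array}{ll}y_{tt}-\Delta y=0&\mbox{in }\Omega\times(0,T),\\ y=v&\mbox{on }\partial\Omega\times(0,T),\\ y(0)=y^0,\ y_t(0)=y^1&\mbox{in }\Omega.\end{array}\right.
\end{equation}
Given $(y^0,y^1)\in L^2\times H^{-1}(\Omega)$, the \textit{exact controllability} problem asks for a control $v\in L^2(\partial\Omega\times(0,T))$ such that $y(T)=y_t(T)=0$. The \textit{adjoint problem} is
\begin{equation}\label{adjoint}
u_{tt}-\Delta u=0\mbox{ in }\Omega\times(0,T),\quad u=0\mbox{ on }\partial\Omega\times(0,T),\quad (u,u_t)(0)=(u^0,u^1),
\end{equation}
with conserved energy $\mathcal E(u^0,u^1)=\frac12(\|\nabla u^0\|_{L^2}^2+\|u^1\|_{L^2}^2)$. The admissible controls are those for which
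\begin{equation}\label{identity}
\int_0^T\!\!\int_{\partial\Omega}v\,\partial_nu=\langle y^1,u^0\rangle-\int_\Omega y^0u^1
\end{equation}
for all solutions of \eqref{adjoint}. By the Hilbert Uniqueness Method \cite{Lio}, they exist for all data exactly when the \textit{observability inequality}
\begin{equation}\label{contobs}
\mathcal E(u^0,u^1)\leq C(T)\int_0^T\!\!\int_{\partial\Omega}|\partial_nu|^2
\end{equation}
holds. This is the case, for instance, when $\Omega$ is convex and $T$ is large. In smooth domains the inequality is governed by the rays of geometric optics \cite{BLR}.

Convergent numerical schemes do not inherit \eqref{contobs} uniformly in the mesh size $h$, because some discrete waves of frequency of order $1/h$ have vanishing group velocity (cf. \cite{GLL,InfZua} and the survey \cite{Zua}). The standard remedy is to restrict the inequality to a subspace $\mathcal S_h$ of \textit{filtered} data. The two classical choices are the \textit{Fourier truncation} \cite{InfZua}, which keeps the frequencies below $\gamma/h$, and the \textit{bi-grid algorithm} \cite{GLL,NegZua,IgZua}, which keeps the data that come from a grid coarser by a fixed ratio. Marica and Zuazua \cite{MarZua} proved that both work for quadratic elements on uniform $1$-$d$ grids, in spite of the optic branch of the spectrum. Li and Wang \cite{LiWang} have recently studied spectral filtering for discontinuous tensor-product elements of any degree in several dimensions. In all these results $\mathcal S_h$ retains a fixed proportion of the degrees of freedom, so that filtering only changes the cost of the computation by a constant factor.

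Much less is known on non-uniform meshes, whose treatment is left as an open problem in \cite{MarZua}. For smooth images of uniform grids there is a theory of discrete rays \cite{MarZuaWigner,BMZ}, and in one dimension some graded meshes even make filtering unnecessary \cite{EMZ}. For general meshes and interior observation, Ervedoza \cite{Erv1} and Miller \cite{Mil} obtained uniform observability for frequencies up to $h^{-\sigma}$, with $\sigma<1$, which is a vanishing proportion of the spectrum. The question of the true scale is raised in \cite{Erv2}.

The purpose of this paper is to show that the filtering theory at the scale $1/h$ has no counterpart on generic meshes. We take \textit{any} quasi-uniform family of triangulations of $\Omega$ and move each interior vertex independently, for instance uniformly in a ball of radius $\sigma h$, with $\sigma>0$ fixed and as small as we wish. For every $d$, $p$ and $T$, and outside events of probability $\exp(-ch^{-d})$, we prove the following.
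\begin{itemize}
\item \textit{Propagation} (Theorem \ref{ThProp}). On average over the discrete spectrum, the numerical waves do not move.
\item \textit{Observation} (Theorem \ref{ThObs}). Every subspace $\mathcal S_h$ on which the discrete version of \eqref{contobs} holds with a uniform constant satisfies
$$\dim\mathcal S_h=o(h^{-d}).$$
Thus no filter that keeps a fixed proportion of the degrees of freedom can work, even if it is designed with full knowledge of the mesh.
\item \textit{Control} (Theorem \ref{ThControl}). For every such filter, the discrete controls diverge for a residual set of data $(y^0,y^1)$.
\end{itemize}
This answers in the negative, in all dimensions and for all degrees, the question of extending the results of \cite{MarZua} to general non-uniform meshes. It also shows that the loss of the scale $1/h$ in \cite{Erv1,Mil} is not a defect of the method. We do not obtain a rate for the term $o(h^{-d})$.

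It is natural to think of Anderson localization here. For classical waves in random media it is known near the edges of spectral gaps \cite{FigKle}. It should not be expected at all frequencies when $d\geq3$ (see \cite{OAI} for the Anderson model), and our proof uses neither localization nor any periodicity or stationarity of the mesh. Genericity with respect to the mesh has also been studied in \cite{GMS}, for the invertibility of the Helmholtz matrix.

In \textbf{Section \ref{SecScheme}} we define the meshes and the scheme. In \textbf{Section \ref{SecTrans}} we attach a reflection matrix to each cross-section of the mesh and prove that few waves cross it without reflection. This is the core of the paper. The determinant of the reflection matrix is a rational function of the coordinates of the vertices. We bound its typical size from below by evaluating it at a single, very atypical mesh, which contains an opaque wall. Bounding a logarithmic average by one special value is an idea that goes back to Herman \cite{Her}. The description of transport by reflection and transmission is that of Landauer; see \cite{BJLP} for its role in spectral theory.

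In \textbf{Section \ref{SecProp}} we show that a positive mean velocity would produce many such reflectionless waves. The argument is an approximate form of the identity of Avron, Seiler and Simon \cite{ASS} for the index of a pair of projections. The mean velocity is measured by the analogue of the atom at the origin of the conductivity measure of \cite{KleMul}. \textbf{Section \ref{SecObs}} contains the results on observability, for boundary and interior observation, and \textbf{Section \ref{SecControl}} the divergence of the controls. \textbf{Section \ref{SecOpen}} lists some comments and open problems.

\section{The $P_p$ finite element approximation on perturbed meshes}\label{SecScheme}

\textbf{The meshes.} Let $(\mathcal T_h^0)$ be any family of conforming simplicial triangulations of $\Omega$ whose elements have diameter at most $h$ and contain a ball of radius $\kappa h$, with $\kappa>0$ fixed. We call $\mathcal T_h^0$ the \textit{reference mesh}. The mesh $\mathcal T_h$ has the same connectivity and the same boundary vertices, and each interior vertex $a$ is replaced by $a+h\xi_a$. We assume throughout that
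\begin{equation}\label{hyp}
\begin{array}{c}\mbox{the }\xi_a\mbox{ are independent, }|\xi_a|\leq\kappa/(d+1),\\ \mbox{and each }\xi_a\mbox{ has a density bounded by }\rho,\end{array}
\end{equation}
where $\rho$ is arbitrary but independent of $a$ and $h$. The piecewise affine displacement has Lipschitz constant at most $1/2$. Hence $\mathcal T_h$ is a triangulation of $\Omega$ whose elements have diameter at most $3h/2$ and contain a ball of radius $\kappa h/2$, and the scheme keeps its usual order of convergence.

We set $N:=h^{-d}$. Unless otherwise stated, $C$ and $c$ depend only on $d,p,\kappa,\rho,\Omega$. A family of random variables $Z_h\geq0$ is called \textit{negligible} if for every $\epsilon>0$ there is $c_\epsilon>0$ such that
$$\pp(Z_h>\epsilon)\leq\exp(-c_\epsilon h^{-d})\quad\mbox{for all small }h.$$

\textbf{The scheme.} Fix $p\geq1$. Let $\mathcal U_h\subset H^1_0(\Omega)$ be the space of complex-valued continuous functions that are polynomials of degree at most $p$ on each element of $\mathcal T_h$. We give it the $L^2$ norm and define $A_h$ on it by $(A_hu,\phi)=(\nabla u,\nabla\phi)$. The discrete adjoint problem is
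\begin{equation}\label{discrete}
u_{h,tt}+A_hu_h=0,\qquad (u_h,u_{h,t})(0)=(u_h^0,u_h^1)\in\mathcal V_h:=\mathcal U_h\times\mathcal U_h.
\end{equation}
It conserves $\mathcal E$, and $cN\leq\dim\mathcal V_h\leq CN$.

The normal derivative can be approximated in several ways, so we use an observation that dominates the usual ones. Fix $\ell\geq2$, let $\Sigma_h:=\{x\in\Omega:\dist(x,\partial\Omega)\leq\ell h\}$, and set
\begin{equation}\label{obs}
\mathcal O_h(u_h^0,u_h^1):=\int_0^T\!\!\int_{\Sigma_h}\big(h^{-3}|u_h|^2+h^{-1}|u_{h,t}|^2\big).
\end{equation}
By the inverse inequalities, $\int_0^T\!\int_{\partial\Omega}|\partial_nu_h|^2\leq C\mathcal O_h$. The same is true of the difference quotient at the last node used in \cite{MarZua}.

\textbf{Rescaled operators.} For the operators below we measure lengths in units of $h$. Let $\mathcal H$ be the space of all, possibly discontinuous, piecewise polynomials of degree at most $p$, with the $L^2$ scalar product. Let $\iota$ map a vector of values at the interior Lagrange nodes to the corresponding function in $\mathcal U_h\subset\mathcal H$. Let $M=\iota^*\iota$ and $S$ be the mass and stiffness matrices. They have bounded entries and boundedly many non-zero entries in each row, and $M\geq c$. Then
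$$\Pi:=\iota M^{-1}\iota^*,\qquad H:=\iota M^{-1}SM^{-1}\iota^*$$
are the orthogonal projection onto $\mathcal U_h$ and the operator $h^2A_h$ extended by zero.

We fix $E_1$ such that $\|\nabla u\|_{L^2(K)}^2\leq E_1\|u\|_{L^2(K)}^2$ for all polynomials of degree at most $p$ and all elements $K$ that can occur. Thus $0\leq H\leq E_1$. Let $(\lambda_j,\varphi_j)$ be the eigenpairs of $H$ in $\mathcal U_h$, with $(\varphi_j)$ orthonormal. The min-max principle and the Weyl bound for the Dirichlet Laplacian give
\begin{equation}\label{weyl}
\#\{j:\lambda_j\leq\lambda\}\leq C\lambda^{d/2}N.
\end{equation}

Let $X_i$ be the multiplication by the function that equals, on each element, the integer part of the $i$-th coordinate of the barycenter of its reference position. We write $X=X_1$ and $V(t):=e^{-itH}\Pi$, and denote by $\|\cdot\|_\HS$ the Hilbert--Schmidt norm.

\begin{lemma}\label{LemComm}
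Let $\theta$ be a real function which is constant on each element and varies by at most $1$ between elements that touch. Then, for $Q=\Pi$ and $Q=H$,
$$\|[\theta,Q]\|+\|[\theta,[\theta,Q]]\|\leq C.$$
In particular, $\|[X_i,V(t)]\|\leq C(1+|t|)$.
\end{lemma}

\begin{proof}
Assign to each node the value of $\theta$ on one element containing it, and let $\tilde\theta$ be the resulting diagonal matrix. By sparsity, $e^{is\theta}\iota e^{-is\tilde\theta}$, $e^{is\tilde\theta}Me^{-is\tilde\theta}$ and $e^{is\tilde\theta}Se^{-is\tilde\theta}$ have bounded first and second derivatives in $s$. This property passes to $M^{-1}$, to adjoints and to products. The last claim follows from Duhamel's formula.
\end{proof}

For a real Lipschitz function $\theta$ on $\Omega$, let $\theta_h$ be the operator on $\mathcal U_h$ which multiplies by $\theta$ and then projects orthogonally onto $\mathcal U_h$. Let $\theta^0$ be the piecewise constant function given by the values of $\theta$ at the reference barycenters. Since $|\theta-\theta^0|\leq C_\theta h$, Lemma \ref{LemComm} gives
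\begin{equation}\label{thetah}
\|\theta_h-\Pi\theta^0\Pi\|+\|[H,\theta_h]\|\leq C_\theta h,\qquad\|\theta u-\theta_hu\|\leq C_\theta h\|u\|\quad(u\in\mathcal U_h).
\end{equation}

\section{Reflection by a cross-section of the mesh}\label{SecTrans}

Lengths are still measured in units of $h$. For $z=E+i\eta$, $0<\eta\leq1$, set
$$G:=\iota(S-zM)^{-1}\iota^*=(H-z)^{-1}\Pi,\qquad U:=1+2i\eta G.$$
Thus $u=Gv$ is the finite element solution of $-\Delta u-zu=v$, and
\begin{equation}\label{poisson}
\int_\rr GG^*\,dE=\int_\rr G^*G\,dE=\frac\pi\eta\,\Pi.
\end{equation}
The operator $U$ is unitary on $\mathcal H$: it equals $(H-\bar z)(H-z)^{-1}$ on $\mathcal U_h$ and the identity on $\mathcal U_h^\perp$. It may be viewed as an evolution, during a time of order $1/\eta$, of the waves whose squared frequency is close to $E$.

Fix $k\in\zz$. The \textit{left} elements are those on which $X\leq k$, and $\chi=\chi_k$ is the multiplication by the indicator of their union. On $\chi\mathcal H$ we define the \textit{reflection} and \textit{transmission} operators
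$$\mathbf r:=\chi U\chi,\qquad\mathbf t:=(1-\chi)U\chi,\qquad\mathbf r^*\mathbf r+\mathbf t^*\mathbf t=1.$$
Let $b_k$ be the number of nodes shared by a left element and another element which is not left. Then
\begin{equation}\label{rank}
\rank\mathbf t\leq b_k,\qquad\sum_kb_k\leq CN.
\end{equation}
Indeed, suppose that $v=\chi v$ and that $u=Gv$ vanishes at these nodes. Then $(1-\chi)u$ is an admissible test function. The imaginary part of the equation shows that it vanishes, and so does $\mathbf tv=2i\eta(1-\chi)u$.

Let $\mathfrak n_\delta(k,z)$ be the number of singular values of $\mathbf r$ that are at most $\delta$. It counts the waves that cross the section almost without reflection. The main result of this section is that they are rare.

\begin{proposition}\label{PropOpen}
For every $E_0\in(0,1)$, with $I:=[E_0,E_1+1]$,
$$\lim_{\delta\to0}\ \limsup_{\eta\to0}\ \limsup_{h\to0}\ \frac1N\sum_k\int_I\ee\,\mathfrak n_\delta(k,E+i\eta)\,dE=0.$$
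\end{proposition}

We need two auxiliary results. The first is the only place where the densities in \eqref{hyp} are used.

\begin{lemma}\label{LemPoly}
Let $P$ be a complex polynomial in the variables $\xi_a\in\rr^d$, with $a$ in a finite set $\mathcal A$, of degree at most $m$ in each $\xi_a$. Let the $\xi_a$ satisfy \eqref{hyp}. If $|\zeta_a|\leq\Lambda$ for all $a$, then
$$\ee\log|P(\xi)|\geq\log|P(\zeta)|-C(d,m,\rho,\Lambda)\,\#\mathcal A.$$
\end{lemma}

\begin{proof}
By independence we may replace the $\xi_a$ by the $\zeta_a$ one at a time, so it is enough to treat a non-zero polynomial $P$ on $\rr^d$. For any complex $t_0$ and any $t_1\in[-1,1]$,
$$\frac12\int_{-1}^1\log|t-t_0|\,dt\geq\log(1+|t_0|)-C\geq\log|t_1-t_0|-C.$$
Factor $P$ in each coordinate in turn and apply this inequality. We find that the mean of $\log|P|$ over $[-1,1]^d$ is at least $\log P_*-Cdm$, where $P_*$ is the maximum of $|P|$ on this cube. The non-negative function $\log(P_*/|P|)$ therefore has bounded integral over the cube, hence bounded expectation. Finally, $|P(\zeta)|\leq C(d,m,\Lambda)P_*$ by equivalence of norms.
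\end{proof}

The second result enlarges almost all of a cross-section in all directions at once, by spreading its pieces over different heights.

\begin{lemma}\label{LemDiffeo}
Let $R\geq2$ be an integer, $\epsilon'\in(0,1)$ and $Q=(0,1)^d$. There are a smooth diffeomorphism $\Psi$ of $Q$, equal to the identity outside a compact set, and finitely many disjoint closed cubes $Q_j\subset Q$, parallel to the axes and centered on $\{x_1=1/2\}$, such that:
\begin{itemize}
\item the $Q_j$ cover $Q\cap\{x_1=1/2\}$ up to a set of $(d-1)$-dimensional measure at most $\epsilon'$;
\item on each $Q_j$, the map $\Psi$ is a dilation by the factor $R$ followed by a translation.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$ and take $s>0$ small. Let $Q_j$, $j\in\zz^{d-1}$, be the cube with center $(1/2,sj)$ and side $(1-\epsilon'/2d)s$. We keep those whose center lies in $Q$ at distance greater than $4Rs$ from $\partial Q$. The first property holds for small $s$.

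Label the classes of $j$ modulo $4R$ by integers $0\leq c(j)<(4R)^{d-1}$. Choose $f\in C_c^\infty((0,1)^{d-1})$ equal to $4Rs\,c(j)$ on the projection of $Q_j$, with $|f|\leq(4R)^ds$. Choose $\phi\in C_c^\infty(0,1)$ equal to $1$ on $[1/4,3/4]$. For small $s$, the map $x\mapsto(x_1+f(x')\phi(x_1),x')$ is a diffeomorphism of $Q$ which translates each $Q_j$.

The centers of the translated cubes are at mutual distance at least $4Rs$ in the maximum norm. We then dilate each of these cubes by the factor $R$, using the flow of a radial vector field cut off inside the concentric cube of side $2Rs$. For $d=1$ there is a single interval and only this last step is needed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropOpen}]
Let $\epsilon\in(0,1)$ and $\eta\leq E_0$. We choose, in this order:
\begin{itemize}
\item an integer $R\geq2$ with $E_1R^{-2}\leq E_0/2$;
\item an integer $w\geq1$ with $w\vartheta^w\leq\epsilon$, where $\vartheta=\vartheta(d,p)<1$ is defined in Step II;
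\item $\Psi$ and $Q_j$ as in Lemma \ref{LemDiffeo}, with $\epsilon'=\epsilon/w$;
\item a length $L$, large in terms of all the previous choices.
\end{itemize}
Constants denoted by $C'$ may depend on these choices, but not on $h,k,E,\eta,\delta$. Let $m_k$ be the number of elements with $|X-k|\leq L+6$, so that $b_k\leq Cm_k$ and $\sum_km_k\leq C'N$.

\smallskip
\textbf{Step I - The comparison mesh.} Tile the slab $k+3\leq x_1\leq k+3+L$ by the cubes $(k+3,Lj)+L\overline Q$, $j\in\zz^{d-1}$, and keep those contained in the rescaled domain. Let $\Phi$ be the rescaled copy of $\Psi$ in each of them, and the identity elsewhere. Let $\mathcal A$ be the set of vertices whose reference position lies in these cubes. They are interior vertices, none belongs to a left element, and $\#\mathcal A\leq Cm_k$.

The \textit{comparison mesh} is obtained by placing each $a\in\mathcal A$ at $\Phi(a)$, that is, by taking $\xi_a=\zeta_a:=\Phi(a)-a$. The other vertices keep their random positions. For large $L$, this mesh is the image of the mesh with $\xi_a=0$, $a\in\mathcal A$, under the piecewise affine interpolant of $\Phi$. The second derivatives of $\Phi$ are $O(1/L)$, so this interpolant is close to $\Phi$ in $W^{1,\infty}$. Hence the comparison mesh is a triangulation, with elements of the same orientation as before, whose diameters and inradii lie between $1/C'$ and $C'$. We mark the objects attached to it with a tilde. The left elements, and so the space $\chi\mathcal H$, are unchanged.

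Let $\bar x:=k+3+L/2$. For $0\leq j\leq w$, let $\mathcal L_j$ be the set of elements whose reference position lies in $\{|x_1-\bar x|\leq2j+1\}$. An element of $\mathcal L_w$ is called \textit{coarse} if its reference position lies in one of the rescaled copies of the cubes of Lemma \ref{LemDiffeo}, and \textit{defective} otherwise. In the comparison mesh, a coarse element is an $R$-fold dilate of a reference element. Thus, for polynomials of degree at most $p$ and $E\in I$,
\begin{equation}\label{coarse}
\|\nabla u\|_{L^2(K)}^2\leq\frac E2\|u\|_{L^2(K)}^2\quad\mbox{if }K\mbox{ is coarse}.
\end{equation}

Let $\beta_k$ be the number of defective elements. Each element belongs to $\mathcal L_w$ for at most $Cw$ values of $k$. Apart from the $o(N)$ elements within distance $CL$ of the boundary, an element can be defective only if its projection on the variables $x'$ is not contained in the projection of one of the small cubes. For large $L$ and small $h$, this concerns at most $C\epsilon'N$ elements. Therefore
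\begin{equation}\label{defects}
\limsup_{h\to0}\frac1N\sum_k\beta_k\leq C\epsilon,\qquad\sum_k\#\mathcal L_w\leq CwN.
\end{equation}

\smallskip
\textbf{Step II - The comparison mesh is almost opaque.} Let $E\in I$, $v\in\chi\mathcal H$ and $u=\tilde Gv$. Assume that $u=0$ on all defective elements. This amounts to at most $C\beta_k$ linear conditions on $v$. For every finite element function $\phi$ that vanishes on the left elements,
\begin{equation}\label{weak}
\sum_K\mathfrak a_K(u,\phi)=0,\qquad\mathfrak a_K(u,\phi):=\int_K\big(\nabla u\cdot\nabla\bar\phi-zu\bar\phi\big).
\end{equation}
We use functions $\phi$ obtained from $u$ by setting some of its nodal values to zero. They satisfy $\|\phi\|_{L^2(K)}\leq C(d,p)\|u\|_{L^2(K)}$ on any simplex, by affine invariance. By \eqref{coarse} and $|z|\leq2E$, for every $K\in\mathcal L_w$,
$$|\mathfrak a_K(u,\phi)|\leq C(d,p)E\|u\|_{L^2(K)}^2,\qquad-\operatorname{Re}\mathfrak a_K(u,u)\geq\frac E2\|u\|_{L^2(K)}^2.$$

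Set $e_j:=\sum_{K\in\mathcal L_j}\|u\|_{L^2(K)}^2$. For $1\leq j\leq w$, keep only the nodes whose reference position satisfies $|x_1-\bar x|\leq2j$. Then $\phi=u$ on $\mathcal L_{j-1}$ and $\phi=0$ outside $\mathcal L_j$. The real part of \eqref{weak} gives $e_{j-1}\leq C(d,p)(e_j-e_{j-1})$. Hence $e_{j-1}\leq\vartheta e_j$ for some $\vartheta(d,p)<1$, and $e_0\leq\vartheta^we_w$.

Next keep only the nodes with $x_1>\bar x$. Let $\mathcal R$ be the set of elements whose reference position lies in $\{x_1>\bar x\}$. Then $\phi=u$ on $\mathcal R$ and $\phi=0$ outside $\mathcal R\cup\mathcal L_0$. The imaginary part of \eqref{weak} gives
$$\eta\sum_{K\in\mathcal R}\|u\|_{L^2(K)}^2\leq Ce_0\leq C\vartheta^we_w.$$
Let $\mathcal M$ be the set of elements that are neither left nor in $\mathcal R$, so that $\#\mathcal M\leq m_k$. We have proved that, on a subspace of codimension at most $C\beta_k$,
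$$\|\tilde{\mathbf t}v\|^2\leq4\eta^2\|1_{\mathcal M}\tilde Gv\|^2+C\eta\vartheta^w\|1_{\mathcal L_w}\tilde Gv\|^2.$$
Let $q=q(k,z)$ be the number of singular values of $\tilde{\mathbf r}$ below $1/2$. Each corresponds to a singular value of $\tilde{\mathbf t}$ above $1/2$. By the min-max principle,
$$q\leq C\big(\beta_k+\eta^2\|1_{\mathcal M}\tilde G\|_\HS^2+\eta\vartheta^w\|1_{\mathcal L_w}\tilde G\|_\HS^2\big).$$
Integrating with \eqref{poisson}, we obtain
\begin{equation}\label{qbound}
\int_Iq\,dE\leq C\big(\beta_k+\eta m_k+\vartheta^w\#\mathcal L_w\big).
\end{equation}

\smallskip
\textbf{Step III - Back to the random mesh.} Fix $k$, $z$ and all the $\xi_a$ with $a\notin\mathcal A$. Let $\ee'$ be the expectation with respect to $\xi=(\xi_a)_{a\in\mathcal A}$. Using the singular value decomposition of $\tilde{\mathbf r}$, choose an operator $Y$ on $\chi\mathcal H$, of rank $q$ and norm at most $1$, which raises its $q$ smallest singular values to $1$. This operator does not depend on $\xi$. By \eqref{rank}, at most $b_k$ singular values of $\tilde{\mathbf r}$ differ from $1$. Hence $q\leq b_k$ and
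\begin{equation}\label{detlow}
|\det(\tilde{\mathbf r}+Y)|\geq2^{-b_k}.
\end{equation}
For the random mesh, the singular values, in decreasing order, satisfy $s_i(\mathbf r+Y)\leq2$ and $s_{i+q}(\mathbf r+Y)\leq s_i(\mathbf r)\leq1$. Therefore, for $0<\delta<1$,
\begin{equation}\label{detup}
|\det(\mathbf r+Y)|\leq2^{b_k}\delta^{\,\mathfrak n_\delta-q}.
\end{equation}

By the Schur complement formula,
$$\det(S-zM)\det(\mathbf r+Y)=\det\begin{pmatrix}S-zM&\iota^*\chi\\-2i\eta\chi\iota&1+Y\end{pmatrix},$$
and only the block $S-zM$ depends on $\xi$. The signed volume of a simplex $K$ is a polynomial in the coordinates of its vertices. The entries of its mass matrix are multiples of this volume, and those of its stiffness matrix are polynomials divided by it.

Multiply the row of each node by the volumes of those elements that contain this node and have a vertex in $\mathcal A$. The determinant becomes a polynomial $P(\xi)$. Each $\xi_a$ occurs in boundedly many rows, so the degree of $P$ in $\xi_a$ is at most $C$. On both meshes, the product of the volumes that we have introduced lies between $e^{-C'm_k}$ and $e^{C'm_k}$. Since $|\zeta_a|\leq\sqrt dL$, Lemma \ref{LemPoly}, \eqref{detlow} and \eqref{detup} give
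\begin{equation}\label{remez}
(\ee'\mathfrak n_\delta-q)\log\frac1\delta\leq C'm_k+\ee'\log\frac{|\det(S-zM)|}{|\det(\tilde S-z\tilde M)|}.
\end{equation}

It remains to integrate the last term in $E$. We have $\det(S-zM)=\det M\prod_j(\lambda_j-z)$, and likewise for the comparison mesh. The matrices $M$ and $\tilde M$ are comparable up to the factor $C'$, and their difference has rank at most $Cm_k$. So $|\log(\det M/\det\tilde M)|\leq C'm_k$.

The mass and stiffness forms of the two meshes agree on a subspace of codimension at most $Cm_k$. Thus the counting functions of $(\lambda_j)$ and $(\tilde\lambda_j)$ differ by at most $Cm_k$. Both spectra lie in $[0,C']$. On this interval the function $\lambda\mapsto\int_I\log|\lambda-E-i\eta|\,dE$ has variation at most $C'$, uniformly in $\eta\leq1$, because its derivative is a difference of two logarithms. An integration by parts shows that the integral over $I$ of the last term of \eqref{remez} is at most $C'm_k$.

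We now take the full expectation, sum over $k$, and use \eqref{defects} and \eqref{qbound}:
$$\limsup_{h\to0}\frac1N\sum_k\int_I\ee\,\mathfrak n_\delta\,dE\leq C\epsilon+C'\eta+\frac{C'}{\log(1/\delta)}.$$
Letting $\eta\to0$, then $\delta\to0$, and finally $\epsilon\to0$ concludes the proof.
\end{proof}

\section{Propagation: vanishing of the mean velocity}\label{SecProp}

The main result of this section says that the discrete wave group asymptotically commutes with every macroscopic cut-off.

\begin{theorem}\label{ThProp}
Let $d,p\geq1$ and assume \eqref{hyp}. For every real Lipschitz function $\theta$ on $\Omega$, the quantity
\begin{equation}\label{spectral}
h^d\sum_{j,l}\min\Big\{1,\frac{|\lambda_j-\lambda_l|^2}{h^2}\Big\}\,|(\theta_h\varphi_j,\varphi_l)|^2
\end{equation}
is negligible. For every $T>0$, so is
\begin{equation}\label{frozen}
h^d\sup_{|t|\leq T}\big\|[\theta_h,e^{it\sqrt{A_h}}]\big\|_\HS^2.
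\end{equation}
\end{theorem}

\begin{remark}
Take any subspace of $\mathcal U_h$ of dimension at least $ch^{-d}$, for instance the span of the eigenvectors with frequency below $\gamma/h$. Pick a unit vector $u^0$ uniformly at random in it, and let $u(t)=e^{it\sqrt{A_h}}u^0$. By \eqref{frozen}, $\int_\Omega\theta\,(|u(t)|^2-|u^0|^2)$ tends to zero in mean square. Thus the spatial distribution of a typical discrete wave does not change. On a uniform grid this happens only near the few wave numbers at which the group velocity vanishes.
\end{remark}

We use the following algebraic fact. When $B$ commutes with both projections, it reduces to the cancellation which underlies the index formula of \cite{ASS}.

\begin{lemma}\label{LemIndex}
Let $D:=\chi-U^*\chi U$ and $F:=\chi+U^*\chi U-1$. For every operator $B$ on $\mathcal H$ and every $\delta\in(0,1)$,
$$|\Tr(BD)|\leq2\|B\|\,\mathfrak n_\delta+\frac{\sqrt{b_k}}\delta\,\|[B,F]D\|_\HS.$$
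\end{lemma}

\begin{proof}
As for any two orthogonal projections, $D^2+F^2=1$ and $DF=-FD$. The operator $F^2$ commutes with $\chi$. It equals $\mathbf r^*\mathbf r$ on $\chi\mathcal H$ and $\mathbf r'^*\mathbf r'$ on $(1-\chi)\mathcal H$, where $\mathbf r':=(1-\chi)U(1-\chi)$. Since $\mathbf r^*\mathbf r=1-\mathbf t^*\mathbf t$ and $\mathbf r'\mathbf r'^*=1-\mathbf t\mathbf t^*$, the spectral projection $P_\delta$ of $F^2$ on $[0,\delta^2]$ has rank $2\mathfrak n_\delta$. For the same reason, $\rank D\leq2b_k$ by \eqref{rank}.

Let $g$ be equal to $F^{-2}$ on the range of $1-P_\delta$ and to zero on that of $P_\delta$. It commutes with $D$ and $F$, and $\|Fg\|\leq1/\delta$. By anticommutation and cyclicity of the trace,
$$\Tr([B,F]FDg)=2\Tr(BF^2Dg)=2\Tr(BD(1-P_\delta)).$$
The left hand side equals $-\Tr([B,F]D\,Fg)$, so its modulus is at most $\delta^{-1}\sqrt{2b_k}\,\|[B,F]D\|_\HS$. Finally, $|\Tr(BDP_\delta)|\leq2\|B\|\mathfrak n_\delta$.
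\end{proof}

\begin{proof}[Proof of Theorem \ref{ThProp}]
We introduce the velocity operator and its time averages,
$$J:=i[H,\Pi X\Pi]=i\Pi[H,X]\Pi,\qquad J_\tau:=\frac1\tau\int_0^\tau e^{itH}Je^{-itH}\,dt.$$
By Lemma \ref{LemComm}, for $\tau\geq1$,
\begin{equation}\label{Jbounds}
\|J_\tau\|\leq\|J\|\leq C,\qquad\|[X,J_\tau]\|\leq C\tau,\qquad\|[H,J_\tau]\|\leq C/\tau.
\end{equation}
Let $J_{jl}$ be the entries of $J$ in the basis $(\varphi_j)$. Those of $J_\tau$ are $\psi(\tau(\lambda_j-\lambda_l))J_{jl}$, where $\psi(s):=(e^{is}-1)/(is)$. The positive measures
$$\mu_h:=\frac1N\,\ee\sum_{j,l}|J_{jl}|^2\,\delta_{\lambda_j-\lambda_l}$$
have mass at most $C$ and are supported in $[-E_1,E_1]$. In Steps I and II we prove that every weak limit $\mu$ of $\mu_h$, as $h\to0$, satisfies
\begin{equation}\label{noatom}
\mu(\{0\})=0.
\end{equation}

\smallskip
\textbf{Step I - An almost conserved velocity.} Set $B:=J_{\eta^{-2}}$ and $B_0:=J_{\eta^{-1/4}}$. The first almost commutes with $U$, and the second with $\chi$. Let $I$ be as in Proposition \ref{PropOpen}. We claim that
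\begin{equation}\label{commF}
\sum_k\int_I\|[B,F_k]D_k\|_\HS^2\,dE\leq C\big(\eta^{1/2}N+\|B-B_0\|_\HS^2\big).
\end{equation}
Write $U^+=U$ and $U^-=U^*$. By \eqref{Jbounds}, $\|[B,U^\pm]\|=2\eta\|G[H,B]G\|\leq C\eta$. We also have $UD=[U,\chi]$, $D=-[U^*,\chi]U$ and $\|D\|_\HS^2\leq2b_k$. Expanding $[B,U^*\chi U]$, we get
$$\|[B,F]D\|_\HS\leq\sum_\pm\big\|[B,\chi][U^\pm,\chi]\big\|_\HS+C\eta\sqrt{b_k}.$$
The last term is harmless, by \eqref{rank}. In the others we write $B=B_0+Z$.

Since $[U,\chi]=2i\eta[G,\chi]$, identity \eqref{poisson} gives
$$\sum_k\int_\rr\big\|[B_0,\chi_k][U^\pm,\chi_k]\big\|_\HS^2\,dE\leq C\eta\sum_k\|[B_0,\chi_k]\|_\HS^2.$$
The block of $B_0$ between two elements $K$ and $K'$ occurs in exactly $|X_K-X_{K'}|$ of the commutators on the right. As $X$ takes integer values, the right hand side is at most $C\eta\|[X,B_0]\|_\HS^2\leq C\eta^{1/2}N$.

For $Z$, the identity $\chi[U^\pm,\chi]=[U^\pm,\chi](1-\chi)$ gives
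$$\big\|[Z,\chi][U^\pm,\chi]\big\|_\HS\leq2\big\|Z[U^\pm,\chi]\big\|_\HS=2\big\|[U^\mp,\chi]Z^*\big\|_\HS.$$
So \eqref{commF} follows once we show that
\begin{equation}\label{almostorth}
\sum_k\int_\rr\|[U^\pm,\chi_k]v\|^2\,dE\leq C\|v\|^2\qquad(v\in\mathcal H).
\end{equation}
For any operator $V$ we have $\sum_ke^{isk}[V,\chi_k]=[V,e^{isX}]/(1-e^{is})$. By Lemma \ref{LemComm}, $\|[V(t),e^{isX}]\|\leq\min\{2,C|s|(1+|t|)\}$. Parseval's identity then yields
$$\sum_k\|[V(t),\chi_k]v\|^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{\|[V(t),e^{isX}]v\|^2}{|1-e^{is}|^2}\,ds\leq C(1+|t|)\|v\|^2.$$
Since $G=i\int_0^\infty e^{izt}V(t)\,dt$, Plancherel's theorem in $E$ bounds the left hand side of \eqref{almostorth} by $C\eta^2\int_0^\infty e^{-2\eta t}(1+t)\,dt\,\|v\|^2\leq C\|v\|^2$.

\smallskip
\textbf{Step II - Proof of \eqref{noatom}.} We have $D_k=U^*[U,\chi_k]$, $U^*G=G^*$ and $\sum_k[\chi_k,H]=[H,X]$. Hence
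$$\sum_k\Pi D_k\Pi=2\eta\,G^*JG.$$
Since $B=\Pi B\Pi$, a computation in the basis $(\varphi_j)$ gives
\begin{equation}\label{flux}
\frac1N\,\ee\int_\rr\sum_k\Tr(BD_k)\,dE=2\pi\int\overline{\psi(\eta^{-2}\nu)}\,\frac{2\eta}{2\eta-i\nu}\,d\mu_h(\nu).
\end{equation}

We split the integral on the left into three parts. The range $|E|\leq E_0$ contributes at most $CE_0$, because $|\Tr(BD_k)|\leq Cb_k$. The range where $E<-E_0$ or $E>E_1+1$ contributes at most $C\eta/E_0$, because $\|G\|\leq1/\dist(E,[0,E_1])$. On $I$ we use Lemma \ref{LemIndex}, the Cauchy--Schwarz inequality, \eqref{rank} and \eqref{commF}. The modulus of \eqref{flux} is therefore at most
\begin{multline*}
CE_0+\frac{C\eta}{E_0}+\frac CN\sum_k\int_I\ee\,\mathfrak n_\delta\,dE\\
+\frac C\delta\Big(\eta^{1/2}+\int|\psi(\eta^{-2}\nu)-\psi(\eta^{-1/4}\nu)|^2\,d\mu_h(\nu)\Big)^{1/2}.
\end{multline*}
Let $h\to0$ along a sequence for which $\mu_h\to\mu$, and then let $\eta\to0$. By dominated convergence, the right hand side of \eqref{flux} tends to $2\pi\mu(\{0\})$ and the last term above tends to zero. Letting $\delta\to0$ and using Proposition \ref{PropOpen}, we get $\mu(\{0\})\leq CE_0$. Since $E_0$ is arbitrary, \eqref{noatom} follows.

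\smallskip
\textbf{Step III - Concentration.} For $\tau\geq1$, set
$$\Xi_\tau:=\sum_{i=1}^d\int_0^1\|[X_i,V(s\tau)]\|_\HS^2\,ds.$$
By Lemma \ref{LemComm}, $[X,V(t)]$ differs from $[\Pi X\Pi,V(t)]$ by an operator of norm at most $C$. Hence, for $0\leq t\leq\tau$,
$$\frac1{N\tau^2}\,\ee\|[X,V(t)]\|_\HS^2\leq\frac C{\tau^2}+C\int\min\{1,(\tau\nu)^{-2}\}\,d\mu_h(\nu).$$
The last integrand decreases to the indicator of $\{0\}$ as $\tau\to\infty$. By \eqref{noatom} and the weak compactness of $(\mu_h)$, and since the argument applies to each coordinate,
\begin{equation}\label{meanXi}
\lim_{\tau\to\infty}\ \limsup_{h\to0}\ \frac{\ee\,\Xi_\tau}{N\tau^2}=0.
\end{equation}

Identify $\mathcal H$ isometrically with a fixed space, by mapping each element affinely onto the unit simplex and normalizing. The $X_i$ do not depend on $\xi$. Changing one $\xi_a$ changes $\iota$, $M$ and $S$ by matrices of bounded rank. It therefore changes $\Pi$, $H$, $[X_i,\Pi]$ and $[X_i,H]$ by operators of bounded rank and bounded norm. By Duhamel's formula, $[X_i,V(s\tau)]$ changes by at most $C\tau^2$ in trace norm, while its operator norm is at most $C\tau$. So $\Xi_\tau$ changes by at most $C\tau^3$.

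McDiarmid's inequality \cite{McD} states that a function of $n$ independent variables which changes by at most $b$ with each of them exceeds its mean by $r$ with probability at most $\exp(-2r^2/(nb^2))$. Thus
\begin{equation}\label{conc}
\pp(\Xi_\tau>\ee\,\Xi_\tau+N)\leq\exp(-c\tau^{-6}N).
\end{equation}

\smallskip
\textbf{Step IV - Macroscopic times.} If $h\tau\leq1$, then for every real $\nu$
$$\min\{1,\nu^2/h^2\}\leq(h\tau)^{-2}\min\{1,\tau^2\nu^2\}\leq C(h\tau)^{-2}\int_0^1|e^{is\tau\nu}-1|^2\,ds.$$
Moreover, $|\theta^0_K-\theta^0_{K'}|\leq C_\theta h(1+\sum_i|X_{i,K}-X_{i,K'}|)$ for any two elements. Using \eqref{thetah} and computing the Hilbert--Schmidt norms block by block, we see that \eqref{spectral} is at most
$$\frac C{N(h\tau)^2}\int_0^1\|[\theta_h,V(s\tau)]\|_\HS^2\,ds\leq C_\theta\,\frac{\Xi_\tau+N}{N\tau^2}.$$
Taking $\tau$ large and fixed, we deduce from \eqref{meanXi} and \eqref{conc} that \eqref{spectral} is negligible.

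Finally, let $\lambda>0$. If $\max\{\lambda_j,\lambda_l\}\geq\lambda$ and $|t|\leq T$, then
$$\big|e^{it\sqrt{\lambda_j}/h}-e^{it\sqrt{\lambda_l}/h}\big|\leq C_{T,\lambda}\min\{1,|\lambda_j-\lambda_l|/h\}.$$
By \eqref{weyl}, the other pairs contribute at most $C\|\theta\|_\infty^2\lambda^{d/2}$ to \eqref{frozen}. As $\lambda$ is arbitrary, \eqref{frozen} is negligible.
\end{proof}

\section{Discrete observability inequality: failure of filtering}\label{SecObs}

\textbf{1. Boundary observation.} We can now state the main result of the paper.

\begin{theorem}\label{ThObs}
Let $d,p\geq1$, let $(\mathcal T_h^0)$ be any quasi-uniform family of reference meshes as in Section \ref{SecScheme}, and assume \eqref{hyp}. Given $T>0$ and $C_0>0$, let $\mathfrak d_h$ be the largest dimension of a subspace $\mathcal S_h\subset\mathcal V_h$ on which
\begin{equation}\label{discobs}
\mathcal E(u_h^0,u_h^1)\leq C_0\,\mathcal O_h(u_h^0,u_h^1).
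\end{equation}
Then $h^d\mathfrak d_h$ is negligible. That is, for every $\epsilon>0$ there is $c_\epsilon>0$ such that, for small $h$,
$$\pp\big(\mathfrak d_h>\epsilon\dim\mathcal V_h\big)\leq\exp(-c_\epsilon h^{-d}).$$
\end{theorem}

\begin{remark}
For $d=1$ and $p=2$, the two filtered spaces of \cite{MarZua} have dimension at least $c/h$, and \eqref{discobs} holds on them for the uniform grid when $T$ is large enough. Theorem \ref{ThObs} shows that this property is destroyed by a random displacement of the nodes of size $\sigma h$, however small $\sigma>0$ is. Some assumption such as the bound on the densities in \eqref{hyp} is therefore necessary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThObs}]
We return to the original variables. Fix $\lambda,\delta\in(0,1)$. Let $\theta$ be a Lipschitz function which vanishes within distance $\delta$ of $\partial\Omega$ and equals $1$ beyond distance $2\delta$. Let $f\in C_c^\infty(\rr)$ be real and equal to the square root on $[\lambda,E_1]$. On $\mathcal U_h$ set
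$$W(t):=\exp(itf(H)/h),\qquad\mathbf b\,u:=h^{-1/2}1_{\Sigma_h}u,\qquad\mathbf Ou:=(\mathbf bW(t)u)_{|t|\leq T},$$
so that $\mathbf O$ takes values in $L^2((-T,T)\times\Omega)$. In Step I, constants may depend on $\theta$, $f$, $T$ and $\ell$.

\smallskip
\textbf{Step I - Interior data are not observed.} For $\epsilon>0$, let $n_\epsilon$ be the number of singular values of $\mathbf O\theta_h$ above $\epsilon$. We claim that $h^dn_\epsilon$ is negligible.

At most $Ch^{1-d}$ elements meet $\Sigma_h$, so $\mathbf b$ has rank at most $Ch^{1-d}$. Also $\theta=0$ on $\Sigma_h$ for small $h$. With \eqref{thetah}, this gives
$$\|\mathbf b\|_\HS\leq Ch^{-d/2},\qquad\|\mathbf b\theta_h\|_\HS\leq Ch^{1-d/2}.$$
Writing $f(H)$ by Fourier inversion and using \eqref{thetah} again, we get $\|[f(H),\theta_h]\|\leq Ch$. Hence $\|[W(s),\theta_h]\|\leq C|s|$.

Divide $[-T,T]$ into intervals $[t_i,t_i+\tau]$. For $t=t_i+s$ with $0\leq s\leq\tau$,
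$$\mathbf bW(t)\theta_h=\mathbf bW(s)\theta_hW(t_i)+\mathbf bW(s)[W(t_i),\theta_h].$$
This splits $\mathbf O\theta_h$ into two operators. By the previous bounds, the first has Hilbert--Schmidt norm at most $C(\tau+h)h^{-d/2}$. The second is a finite sum of products of two Hilbert--Schmidt operators. Its trace norm is at most $Ch^{-d/2}\sum_i\|[W(t_i),\theta_h]\|_\HS$. Therefore
$$h^dn_\epsilon\leq\frac{C(\tau+h)^2}{\epsilon^2}+\frac C\epsilon\sum_ih^{d/2}\|[W(t_i),\theta_h]\|_\HS.$$
For fixed $\tau$, the last sum is negligible, by \eqref{spectral} and because $f$ is Lipschitz. Since $\tau$ can be taken arbitrarily small, the claim follows.

\smallskip
\textbf{Step II - Counting dimensions.} The functions of $\mathcal U_h$ that vanish on all elements within distance $2\delta$ of $\partial\Omega$ satisfy $\theta_hu=u$. For small $h$ they form a subspace of codimension at most $C\delta N$, with $C$ independent of $\delta$. Hence there is a subspace $\mathcal G\subset\mathcal U_h$, of codimension at most $C\delta N+n_\epsilon$, on which $\|\mathbf Ou\|\leq\epsilon\|u\|$.

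The solutions of \eqref{discrete} are parametrized by pairs $(w_+,w_-)\in\mathcal U_h\times\mathcal U_h$ through
$$u_h(t)=\sum_\pm e^{\pm it\sqrt{A_h}}A_h^{-1/2}w_\pm,\qquad\mathcal E=\|w_+\|^2+\|w_-\|^2.$$
Require that $w_\pm$ be orthogonal to the $\varphi_j$ with $\lambda_j<\lambda$, and that both $w_\pm$ and $H^{-1/2}w_\pm$ belong to $\mathcal G$. By \eqref{weyl}, this defines a subspace of $\mathcal V_h$ of codimension at most $C(\lambda^{d/2}+\delta)N+4n_\epsilon$. On it,
$$h^{-1}u_h(t)=\sum_\pm W(\pm t)H^{-1/2}w_\pm,\qquad u_{h,t}(t)=\sum_\pm\pm iW(\pm t)w_\pm,$$
so that $\mathcal O_h\leq4\epsilon^2\lambda^{-1}\mathcal E$.

Choose $\epsilon$ with $4C_0\epsilon^2<\lambda$. Then this subspace meets any $\mathcal S_h$ satisfying \eqref{discobs} only at zero. Thus
$$h^d\mathfrak d_h\leq C(\lambda^{d/2}+\delta)+4h^dn_\epsilon.$$
As $\lambda$ and $\delta$ are arbitrary, the theorem follows from Step I.
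\end{proof}

\textbf{2. Interior observation.} When the observation is made on an open set, the data supported in that set form a space of dimension of order $h^{-d}$, so a dimension bound is no longer the right statement. The two classical filters fail nevertheless, whether or not the set satisfies the geometric control condition.

\begin{theorem}\label{ThInt}
Assume \eqref{hyp}. Let $\omega\subset\Omega$ be open, let $\mathcal B\subset\Omega\setminus\overline\omega$ be a closed ball, and let $T,\gamma>0$. Let $\mathcal S_h\subset\mathcal V_h$ be either
\begin{itemize}
\item[(a)] the space of data spanned by the eigenvectors of $A_h$ with frequency at most $\gamma/h$, or
\item[(b)] any space containing $\{0\}\times\mathcal W_h$, where $\dim\mathcal W_h\geq\gamma h^{-d}$ and the functions of $\mathcal W_h$ are supported in $\mathcal B$.
\end{itemize}
Then the infimum of $\int_0^T\!\int_\omega|u_{h,t}|^2$ over the data of unit energy in $\mathcal S_h$ is negligible.
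\end{theorem}

Case (b) contains the bi-grid spaces with any fixed ratio: take for $\mathcal W_h$ the span of the coarse basis functions supported in $\mathcal B$.

\begin{proof}[Proof of Theorem \ref{ThInt}]
Let $0\leq\theta\leq1$ be Lipschitz, equal to $1$ on $\omega$ and to $0$ on $\mathcal B$. Let $\epsilon>0$. Suppose that $\{0\}\times\mathcal W\subset\mathcal S_h$, where $\dim\mathcal W\geq c_\epsilon N$ and $\|\theta w\|\leq\epsilon\|w\|$ on $\mathcal W$. For the data $(0,w)$, with $w\in\mathcal W$ of norm $1$, we have $u_{h,t}=\cos(t\sqrt{A_h})w$. By \eqref{thetah},
$$\|u_{h,t}\|_{L^2(\omega)}\leq\epsilon+C_\theta h+\big\|[\theta_h,\cos(t\sqrt{A_h})]w\big\|.$$
Square this inequality, integrate in time and average over an orthonormal basis of $\mathcal W$. By \eqref{frozen}, the infimum in the statement is at most $CT\epsilon^2$ plus a negligible term.

It remains to find $\mathcal W$. In case (b) take $\mathcal W=\mathcal W_h$. In case (a), fix a large $m$. Consider at least $c_mN$ functions with disjoint supports in $\mathcal B$, each the piecewise linear interpolant of a function $\max\{0,1-|x-x_j|/(mh)\}$. On their span, $\|\nabla w\|\leq C(mh)^{-1}\|w\|$. The projection onto the frequencies at most $\gamma/h$ therefore changes $w$ by at most $C(m\gamma)^{-1}\|w\|$. For $m$ large, the image of this span under the projection has the required properties.
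\end{proof}

\section{Divergence of the discrete controls}\label{SecControl}

The control problem associated with a filtered space $\mathcal S_h$ is the restriction of \eqref{identity} to the filtered solutions. Given $(y^0,y^1)$, one looks for $v_h\in L^2(\partial\Omega\times(0,T))$ such that
\begin{equation}\label{disccontrol}
\int_0^T\!\!\int_{\partial\Omega}v_h\,\partial_nu_h=\langle y^1,u_h^0\rangle-\int_\Omega y^0u_h^1\quad\mbox{for all }(u_h^0,u_h^1)\in\mathcal S_h.
\end{equation}
This only asks that a projection of the discrete final state vanish. On uniform $1$-$d$ grids, the controls of minimal norm for the analogous problem converge to the continuous ones \cite{MarZua}. The situation is the opposite on generic meshes.

\begin{theorem}\label{ThControl}
Assume \eqref{hyp}, let $T>0$, and let $h$ run through a sequence $h_n\leq1/n$. The following holds almost surely. For every choice of subspaces $\mathcal S_h\subset\mathcal V_h$ with $\liminf h^d\dim\mathcal S_h>0$, there is a residual set of data $(y^0,y^1)\in L^2\times H^{-1}(\Omega)$ for which no sequence of solutions $v_h$ of \eqref{disccontrol} is bounded in $L^2(\partial\Omega\times(0,T))$.
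\end{theorem}

\begin{proof}
By Theorem \ref{ThObs} and the Borel--Cantelli lemma, almost surely $h^d\mathfrak d_h\to0$ for every integer $C_0$. On this event, there are data $(u_h^0,u_h^1)\in\mathcal S_h$ of unit energy and numbers $\epsilon_h>0$, $\epsilon_h\to0$, such that $\|\partial_nu_h\|_{L^2(\partial\Omega\times(0,T))}\leq\epsilon_h$ for small $h$. The functionals
$$\Lambda_h(y^0,y^1):=\frac1{\epsilon_h}\Big(\langle y^1,u_h^0\rangle-\int_\Omega y^0u_h^1\Big)$$
have norm $\sqrt2/\epsilon_h\to\infty$ on $L^2\times H^{-1}(\Omega)$. By the Banach--Steinhaus theorem, the sequence $\Lambda_h(y^0,y^1)$ is unbounded for a residual set of data. Any solution of \eqref{disccontrol} satisfies $\|v_h\|\geq|\Lambda_h(y^0,y^1)|$.
\end{proof}

\section{Final comments and open problems}\label{SecOpen}

\begin{itemize}
\item The results are asymptotic, and the limits $h\to0$ and $\sigma\to0$ do not commute. The proof gives no useful estimate of the mesh size at which a perturbation of amplitude $\sigma h$ starts to matter.

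\item The exact filtering scale on random meshes remains open. For interior observation, under the assumptions of \cite{Erv1,Mil}, it is at least the power of $1/h$ obtained there. By Theorem \ref{ThInt} it is $o(1/h)$.

\item Estimate \eqref{spectral} only involves the spectral decomposition of $A_h$. The conclusion \eqref{frozen} therefore persists when $\sqrt{A_h}$ is replaced by $h^{-1}f(h^2A_h)$, for any real $f$ which is Lipschitz away from the origin. This covers the implicit midpoint scheme with time step proportional to $h$, and the leapfrog scheme under a strict CFL condition.

\item The wall of Section \ref{SecTrans} exists because of \eqref{coarse}: a sufficiently large element cannot carry a given frequency. The mixed finite element scheme of \cite{CasMicu} has singular element mass matrices and no such cut-off. It is indeed uniformly observable on non-uniform $1$-$d$ meshes \cite{Erv3}. We do not know whether some conservative scheme on unstructured meshes has this property when $d\geq2$.

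\item The degree $p$ is fixed in our argument. The case in which $p$ grows as $h\to0$, and that of meshes that are not quasi-uniform, are open. So is the case of perturbations that take finitely many values, to which Lemma \ref{LemPoly} does not apply.
\end{itemize}

\end{document}
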